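\documentclass{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath, amsfonts, amssymb, amsthm}
\usepackage{hyperref}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Hil}{\mathcal{H}}
\newcommand{\Kil}{\mathcal{K}}
\newcommand{\gX}{\mathsf{X}}
\newcommand{\gZ}{\mathsf{Z}}
\newcommand{\gH}{\mathsf{H}}
\newcommand{\gS}{\mathsf{S}}
\newcommand{\gT}{\mathsf{T}}
\newcommand{\diag}{\operatorname{diag}}

\newtheorem{introthm}{Theorem}
\renewcommand{\theintrothm}{\Alph{introthm}}
\newtheorem{introcor}[introthm]{Corollary}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{definition}[lemma]{Definition}
\numberwithin{equation}{section}

\title[The number of block permutations]{The number of block permutations needed to represent a reversible cellular automaton}
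\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Sharpening the bound $d+1$ of Kari and Durand-Lose, we prove that the number of block permutations needed to represent reversible cellular automata on $\Z^d$, with extra states allowed, is exactly $\min(d+1,4)$, and that the same number is optimal for Clifford+$\gT$ quantum circuits.
\end{abstract}

\maketitle

A block permutation cuts $\Z^d$ into congruent boxes and rewrites the contents of every box by the same bijection.
Margolus used such maps to build cellular automata whose reversibility is visible by inspection (\cite{M}), whereas reversibility of a general automaton is undecidable for $d\geq 2$ (\cite{K94}).
Toffoli and Margolus conjectured that every reversible cellular automaton can be rewritten in this form (\cite{TM}).
Their question has shaped the structure theory of reversible automata, both classical and quantum (see \cite{K96,SW,ANW,GNVW}, for example).

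Kari found block representations in dimensions one and two, up to a shift-like automaton (\cite{K96}).
Durand-Lose found them in every dimension by allowing extra states, using $2^{d+1}-1$ block permutations (\cite{DL95}).
The count was then lowered to $d+1$, by Kari for automata that are already compositions of block permutations (\cite{K99}), and by Durand-Lose for all reversible automata, again with extra states (\cite{DL01}).
Durand-Lose conjectured in the latter paper that $d+1$ cannot be improved, and we know of no better bound in the literature.
The conjecture is natural: $d+1$ is the number in Lebesgue's covering theorem, and any $d$ grids have a point at which walls of all of them meet.

In this article we determine the optimal number in every dimension.
The conjecture holds for $d\leq 3$ and fails for every $d\geq 4$:

\begin{introthm}\label{thm:A}
Let $d\geq 1$ and let $\Sigma\subsetneq Q$ be finite alphabets.
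Every reversible cellular automaton on $\Sigma^{\Z^d}$ is the restriction of a composition of $\min(d+1,4)$ block permutations of $Q^{\Z^d}$.
There is a reversible cellular automaton with four states for which no smaller number suffices, whatever the alphabet $Q$.
\end{introthm}

In particular, one extra state is enough.
The upper bound holds more generally for any conjugacy between proper subshifts of $Q^{\Z^d}$ (Proposition \ref{prop:classical}).

The number $d+1$ is also the standard bound for regrouping a finite-depth quantum circuit into layers of large blocks.
For the universal gate set Clifford+$\gT$ it can be improved in the same way, with no approximation error.

\begin{introthm}\label{thm:B}
Let $d\geq 1$, let $\Hil=(\C^2)^{\otimes k}$, and let $\Kil\supsetneq\Hil$ be a finite dimensional Hilbert space.
Every Clifford+$\gT$ circuit on $\Z^d$ with cell space $\Hil$ is represented by $\min(d+1,4)$ block unitaries over $\Kil$.
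There is a circuit of CNOT gates, with $k=2$, for which no smaller number suffices, whatever the space $\Kil$.
\end{introthm}

The lattice plays a minor role in the quantum upper bound, and we also obtain the following.

\begin{introcor}\label{cor:C}
For every $m$ there is $K$ such that each Clifford+$\gT$ circuit of depth $m$, on any number of qubits and with any connectivity, is implemented exactly by four layers of gates on at most $K$ qubits.
The implementation uses at most $K$ ancillas per qubit, which start and end in the state $|0\rangle$.
\end{introcor}

The earlier constructions update the interior of each block and pass what remains, a neighbourhood of the walls, to a new grid.
Each grid removes one dimension from the remainder.
We instead alternate between two grids and use each of them twice.
(Reusing a colour on a thin transition region is a device known from the dimension theory of C*-algebras, \cite{BW}.)
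The remainder has small density, so an arbitrarily small amount of spare room lets us copy it across the walls.
The old configuration is then erased by means of the inverse automaton, as in Bennett's reversible simulations (\cite{Ben}).

Quantum data cannot be copied, and there we teleport it and postpone all corrections, following Gottesman and Chuang (\cite{GC}).
Terhal and DiVincenzo flatten circuits in this way at the price of postselection (\cite{TD}).
To avoid postselection we route each qubit past the holders of the relevant measurement outcomes.
This is a many-party form of Speelman's protocol for non-local computation (\cite{Sp}, building on \cite{BFSS}; see also \cite{DC}).
What we add is that the protocol can be run everywhere at once with bounded resources per site, and that everything it leaves behind can be erased within the four layers.

For the lower bound we consider the observables available to a bounded part of the middle layer of a three-layer representation.
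They form a space that factorizes along the walls of the first grid and, after applying the automaton, along those of the third.
We give an automaton for which these two factorizations together translate observables along a line, so that the space cannot have bounded support.

Two questions are left open.
We do not decide whether $d+1$ can be lowered for $d\geq 4$ when no extra state is allowed, nor whether Theorem \ref{thm:B} holds exactly for arbitrary gates.

Section \ref{sec:Prelim} fixes terminology for grids and circuits.
The classical construction is in Section \ref{sec:Relay}, its quantum counterpart in Section \ref{sec:Pauli}, and the lower bound in Section \ref{sec:Lower}.
The three results above are deduced in Section \ref{sec:Proof}.

\bigskip
\section{Preliminaries}\label{sec:Prelim}

Distances in $\Z^d$ are taken in the supremum norm, and $F^{+s}$ denotes the set of sites within distance $s$ of $F$.
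A \emph{subshift} is a closed, translation invariant subset of $Q^{\Z^d}$, and a \emph{conjugacy} is a homeomorphism between subshifts that commutes with translations.
A \emph{reversible cellular automaton} is a conjugacy from a full shift to itself.
By compactness, every conjugacy $G$ has a \emph{radius} $r$: for $y=Gx$ and any $F$, the pattern $x|_{F^{+r}}$ determines $y|_F$, and $y|_{F^{+r}}$ determines $x|_F$.

\begin{definition}
A \emph{grid} is a partition of $\Z^d$ into \emph{blocks}, which are the translates of a box $a+\prod_i[0,\ell_i)$ by $\prod_i\ell_i\Z$.
A \emph{block permutation} of $Q^{\Z^d}$ applies one permutation of $Q^B$ to every block $B$ of a grid.
A site $u$ is \emph{$s$-close} to a grid if $\{u\}^{+s}$ is not contained in a block.
\end{definition}

Given $L\in\mathbb N$, we call the cubes $Lv+[0,L)^d$, $v\in\Z^d$, \emph{tiles}.
Write $\mathbf 1=(1,\dots,1)$.
For $j=0,\dots,d$, let $\mathcal P_j$ be the grid of cubes of side $(d+1)L$ with a corner at $jL\mathbf 1$.
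Let $\mathcal B$ and $\mathcal D$ be the grids of cubes of side $2L$ with corners at $0$ and at $L\mathbf 1$, respectively.
Each tile $O$ is the intersection of a block $B_O\in\mathcal B$ and a block $D_O\in\mathcal D$.

\begin{lemma}\label{lem:grids}
\begin{enumerate}
\item If $2s\leq L$, then no site is $s$-close to all of $\mathcal P_0,\dots,\mathcal P_d$.
\item If $r\leq L$, then for $B\in\mathcal B$ and $D\in\mathcal D$,
\begin{equation}
D^{+r}=\bigcup_{O\subset D}(O^{+r}\cap B_O),\qquad B^{+r}=\bigcup_{O\subset B}(O^{+r}\cap D_O).
\end{equation}
\item If $\|u-w\|\leq L$, then the block of $\mathcal B$ containing $w$ and the block of $\mathcal D$ containing $u$ intersect in a tile.
\end{enumerate}
\end{lemma}

\begin{proof}
(1): If $u$ is $s$-close to $\mathcal P_j$, then some interval $(u_i-s,u_i+s]$ meets $jL+(d+1)L\Z$.
Each of these $d$ intervals contains at most one multiple of $L$, so at most $d$ values of $j$ occur.

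(2): All the sets are products of intervals, so we may take $d=1$.
For $D=[-L,L)$ the first identity reads $[-L-r,L+r)=[-L-r,0)\cup[0,L+r)$, and the second is symmetric.

(3): This follows from (2) with $r=L$.
\end{proof}

For quantum circuits we work on the tori $\mathbb T_n=(\Z/n\Z)^d$, to avoid infinite tensor products.
We write $\gX,\gZ$ for the Pauli matrices and $\gH$ for the Hadamard gate, and put $\omega=e^{i\pi/4}$, $\gT=\diag(1,\omega)$ and $\gS=\gT^2$.
A \emph{Pauli operator} is a tensor product of matrices $\gX^a\gZ^b$, multiplied by a scalar of modulus one.
A \emph{Clifford unitary} is one that normalizes the group of Pauli operators.
Examples are $\gH$, $\gS$, CNOT, and permutations of qubits.

\begin{definition}
Place a copy of $\Hil=(\C^2)^{\otimes k}$ at each site.
A \emph{circuit} of depth $m$ on $\Z^d$ is a sequence of $m$ layers, each a periodic family of one- and two-qubit gates on disjoint qubits.
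It has \emph{range} $\rho$ if no gate joins sites further apart than $\rho$.
It is a \emph{Clifford+$\gT$ circuit} if each gate is $\gH$, $\gS$, $\gT$ or CNOT.

A \emph{block unitary} over $\Kil\supseteq\Hil$ applies one unitary of $\Kil^{\otimes B}$ to every block $B$ of a grid.
Block unitaries $W_1,\dots,W_p$ \emph{represent} a circuit $U$ if $W_p\cdots W_1$ agrees with $U$ on $\Hil^{\otimes\mathbb T_n}$ for all large multiples $n$ of a common period.
\end{definition}

The next lemma is the usual light-cone argument.

\begin{lemma}\label{lem:bulk}
Let $U$ be a circuit of depth $m$ and range $\rho$, and let $\mathcal P$ be a grid whose side lengths are multiples of the period of $U$.
Then $U=U'V$, where $V$ is a block unitary over $\Hil$ on $\mathcal P$, the circuit $U'$ is obtained from $U$ by deleting gates, and every site on which a gate of $U'$ acts is $m\rho$-close to $\mathcal P$.
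\end{lemma}

\begin{proof}
The \emph{past} of a gate $g$ is the smallest set of gates that contains $g$ and, with each of its members, all earlier gates sharing a qubit with that member.
It lies within distance $m\rho$ of each site of $g$.
Delete the gates whose past lies in a single block.
No deleted gate shares a qubit with an earlier remaining gate, so the deleted gates can be moved to the beginning, where they form $V$.
\end{proof}

\bigskip
\section{Relaying data between two grids}\label{sec:Relay}

Throughout this section, $X\subsetneq Q^{\Z^d}$ is a subshift and $G$ is a conjugacy of radius $r$ from $X$ onto a subshift of $Q^{\Z^d}$.
We write $y=Gx$.
To construct block permutations, it will be enough to say what information each tile holds at each time.

A \emph{description} is a family $z=(z_O)$ of functions on $X$, indexed by the tiles, such that $z_O(x)$ depends only on $x|_{O^{+2r}}$.
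It is \emph{$\ell$-periodic} if $z_O(x)$ is unchanged when $O$ and $x$ are both translated by an element of $\ell\Z^d$.
(We identify patterns with their translates.)
Two descriptions $z,z'$ are \emph{equivalent} on a grid whose blocks are unions of tiles if, for each block $B$, the tuples $(z_O(x))_{O\subset B}$ and $(z'_O(x))_{O\subset B}$ determine each other.

\begin{lemma}\label{lem:coding}
The following holds for all large $L$.
Let $z^0,\dots,z^p$ be $\ell$-periodic descriptions with $z^0_O(x)=x|_O$ and $z^p_O(x)=y|_O$.
Suppose that each pair $z^{j-1},z^j$ is equivalent on some grid of cubes of side $\ell$.
Then $G$ is the restriction of a composition of $p$ block permutations of $Q^{\Z^d}$.
\end{lemma}

\begin{proof}
Since $X$ is proper, there is $s$ such that the number $N$ of patterns of $X$ on a cube of side $s$ is less than $|Q|^{s^d}$.
Covering $O^{+2r}$ by such cubes shows that $z^j_O$ takes at most $N^{\lceil (L+4r)/s\rceil^d}$ values.
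For large $L$ this is at most $|Q|^{L^d}$.
So we can encode the values of $z^j_O$ injectively as elements of $Q^O$.
Do this $\ell$-periodically, using the identity encoding for $j=0$ and $j=p$.
This gives configurations $x^j\in Q^{\Z^d}$ depending on $x$, with $x^0=x$ and $x^p=y$.

Let $B$ be a block of the $j$th grid.
By equivalence, $x^{j-1}|_B\mapsto x^j|_B$ is a well-defined injection on a subset of $Q^B$, and by periodicity it does not depend on $B$.
Extend it to a permutation of $Q^B$.
The resulting block permutation takes $x^{j-1}$ to $x^j$ for every $x\in X$.
\end{proof}

The first half of the following proof is the argument of \cite{K99,DL01}, written in terms of descriptions.

\begin{proposition}\label{prop:classical}
The map $G$ is the restriction of a composition of $\min(d+1,4)$ block permutations of $Q^{\Z^d}$.
\end{proposition}

\begin{proof}
Take $L\geq 4r$ large enough for Lemma \ref{lem:coding}.

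We first use $d+1$ grids.
Let $F_j(s)$ be the set of sites that are $s$-close to each of $\mathcal P_0,\dots,\mathcal P_{j-1}$, and put
\begin{equation}
z^j_O(x)=\big(x|_{O\cap F_j(2r)},\ y|_{O\setminus F_j(r)}\big),\qquad j=0,\dots,d+1.
\end{equation}
Since $F_0(s)=\Z^d$, and $F_{d+1}(2r)=\emptyset$ by Lemma \ref{lem:grids}(1), the first description is $x|_O$ and the last is $y|_O$.
We check that $z^j$ and $z^{j+1}$ are equivalent on $\mathcal P_j$.
Fix a block $B\in\mathcal P_j$.
The symbols that $z^{j+1}$ adds are the $y_u$ with $u\in B\cap F_j(r)$ not $r$-close to $\mathcal P_j$.
For such $u$ we have $\{u\}^{+r}\subset B\cap F_j(2r)$, where $z^j$ records $x$.
The symbols that $z^{j+1}$ drops are the $x_u$ with $u\in B\cap F_j(2r)$ not $2r$-close to $\mathcal P_j$.
For such $u$ we have $\{u\}^{+r}\subset B\setminus F_{j+1}(r)$, where $z^{j+1}$ records $y$.
Thus $d+1$ block permutations suffice.

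We now use only $\mathcal B$ and $\mathcal D$.
Put
\begin{equation}
\begin{aligned}
z^0_O(x)&=x|_O, \\
z^1_O(x)&=x|_{O^{+r}\cap B_O},\\
z^2_O(x)&=\big(x|_{O^{+r}\cap B_O},\ y|_{O^{+r}\cap D_O}\big),\\
z^3_O(x)&=y|_{O^{+r}\cap D_O},\\
z^4_O(x)&=y|_O.
\end{aligned}
\end{equation}
These are $2L$-periodic descriptions.
By Lemma \ref{lem:grids}(2), they give the following data on blocks $B\in\mathcal B$ and $D\in\mathcal D$.
\begin{itemize}
\item On $B$, both $z^0$ and $z^1$ give $x|_B$.
\item On $D$, $z^1$ gives $x|_{D^{+r}}$, and $z^2$ gives $(x|_{D^{+r}},y|_D)$.
\item On $B$, $z^2$ gives $(x|_B,y|_{B^{+r}})$, and $z^3$ gives $y|_{B^{+r}}$.
\item On $D$, both $z^3$ and $z^4$ give $y|_D$.
\end{itemize}
Since $x|_{D^{+r}}$ determines $y|_D$ and $y|_{B^{+r}}$ determines $x|_B$, consecutive descriptions are equivalent on $\mathcal B,\mathcal D,\mathcal B,\mathcal D$, in that order.
Thus four block permutations suffice.
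\end{proof}

\bigskip
\section{Postponing Pauli corrections}\label{sec:Pauli}

In this section the sites form a finite metric space, with infinite distances allowed, in which each ball of radius $s$ has at most $\beta(s)$ points.
Each site holds at most $k$ \emph{data} qubits.
We shall add ancilla qubits, and attach to each ancilla two sites, its \emph{owner} and its \emph{hub}.
The owner and the hub of a data qubit are both the site that holds it.
Grouping the qubits by owner and by hub gives two partitions, which take the place of $\mathcal B$ and $\mathcal D$.

\begin{proposition}\label{prop:quantum}
Given $\beta,k,m,\rho$, there are $K$ and $R$ with the following property.
For any Clifford+$\gT$ circuit $U$ of depth $m$ and range $\rho$ on the data qubits, there are ancillas and unitaries $W_1,\dots,W_4$ such that:
\begin{enumerate}
\item each site owns at most $K$ ancillas, and the owner of each ancilla is within distance $R$ of its hub and within distance $R$ of some gate of $U$;
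\item $W_1$ and $W_3$ are tensor products over hubs, $W_2$ and $W_4$ are tensor products over owners, and $W_1$ acts only on ancillas;
\item $W_4W_3W_2W_1(\xi\otimes|0\cdots0\rangle)=U\xi\otimes|0\cdots0\rangle$ for every data vector $\xi$.
\end{enumerate}
\end{proposition}

\begin{proof}
We describe a process in which each qubit in use is either a \emph{record} or the \emph{carrier} of a logical qubit.
A carrier always has its hub equal to its owner, and we say that the logical qubit is at that site.
Let $\mathcal R$ be the current set of records.
Apart from ancillas that have not yet been used, the state will always be
\begin{equation}\label{eq:frame}
2^{-|\mathcal R|/2}\sum_{o\in\{0,1\}^{\mathcal R}}|o\rangle\otimes\Big(\bigotimes_u P_u(o)\Big)\Lambda_o\xi .
\end{equation}
Here $\Lambda_o$ is an isometry from the data space to the space of the logical qubits, and $P_u(o)$ is a Pauli operator on the logical qubits at $u$ (a scalar if there are none).
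Neither depends on $\xi$.
We say that the \emph{frame} $(P_u)$ has \emph{radius} $s$ if each $P_u(o)$ depends only on the records owned within distance $s$ of $u$.
Initially the carriers are the data qubits, $\mathcal R=\emptyset$, and $\Lambda$ and the $P_u$ are identities.

\smallskip
\emph{Step 1: four moves that preserve the form \eqref{eq:frame}.}

(a) Declare a fresh ancilla in state $|0\rangle$, with owner and hub $u$, to be a carrier.
This replaces $\Lambda_o$ by $\Lambda_o\otimes|0\rangle$.

(b) Apply to the carriers at $u$ a Clifford unitary $C(o)$ controlled by records owned by $u$.
This replaces $\Lambda_o$ by $C(o)\Lambda_o$ and $P_u(o)$ by $C(o)P_u(o)C(o)^*$.

(c) Apply $\gT$ to the carrier of a logical qubit $q$ at $u$.
Let $\gX^{a(o)}\gZ^{b(o)}$ be the factor of $P_u(o)$ on $q$.
Since
\begin{equation}
\gT\gX^a\gZ^b=\omega^a\gX^a\gZ^b\gS^{-a}\gT\qquad(a,b\in\{0,1\}),
\end{equation}
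this replaces $\Lambda_o$ by $\gS_q^{-a(o)}\gT_q\Lambda_o$ and multiplies $P_u(o)$ by $\omega^{a(o)}$.

(d) Teleport a logical qubit $q$ from $u$ to $v$, as follows.
Take fresh ancillas $e,e'$ with owners $u,v$ respectively, both with hub $v$, prepared in the state $\Phi=2^{-1/2}(|00\rangle+|11\rangle)$.
Apply a CNOT from the carrier of $q$ to $e$, and then $\gH$ to the carrier.
On these three qubits,
\begin{equation}
\psi\otimes\Phi\ \longmapsto\ \tfrac12\sum_{i,j\in\{0,1\}}|i\rangle|j\rangle\otimes\gX^j\gZ^i\psi .
\end{equation}
The old carrier and $e$ become records, and $e'$ becomes the carrier of $q$.
The map $\Lambda_o$ is unchanged.
The factor $\gX^a\gZ^b$ on $q$ is removed from $P_u$, and $\gX^j\gZ^i\gX^a\gZ^b$ is inserted in $P_v$.

Moves (a)--(c) do not increase the radius of the frame.
A round of simultaneous teleportations over distances at most $\sigma$ increases it by at most $\sigma$.
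Apart from the preparation of $\Phi$, each move acts on qubits with a single owner.

\smallskip
\emph{Step 2: simulating one layer of $U$.}
Suppose that $\Lambda_o\xi=U_0\xi\otimes|0\cdots0\rangle$ for all $o$, where $U_0$ is the product of the layers treated so far.
Suppose also that each logical data qubit is at its original site, that the frame has radius $s$, and that each site owns at most $K_0$ qubits in use.

First apply (c) for each $\gT$ gate of the next layer.
Consider one of them, acting on $q$ at $u$.
To obtain the logical operation $\gT_q$, we must still apply $\gS_q^{a(o)}$.
The function $a$ depends only on the records $j_1,\dots,j_h$ owned within distance $s$ of $u$, where $h\leq K_0\beta(s)$, so we regard it as a function on $\F_2^h$.

By (a), add $2^h-1$ blank logical qubits at $u$.
Label these and $q$ by the vectors $\gamma\in\F_2^h$, with $q$ labelled $0$.
For $i=1,\dots,h$ in turn, teleport all $2^h$ qubits to the owner of $j_i$.
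There, use (b) to permute their contents by adding the bit $o_{j_i}$ to the $i$th coordinate of $\gamma$.
After this tour, the content of $q$ is in position $(o_{j_1},\dots,o_{j_h})$, and every other position holds $|0\rangle$.
Now use (b) to apply $\bigotimes_\gamma\gS_\gamma^{a(\gamma)}$.
Since $\gS|0\rangle=|0\rangle$, this applies $\gS^{a(o)}$ to the content of $q$ and does nothing else.
Make the same tour again, which undoes the permutation, and teleport the $2^h$ qubits back to $u$.
The net logical effect is $\gS_q^{a(o)}$, and the added qubits are blank again.

Run these tours simultaneously for all the $\gT$ gates in the layer.
This takes at most $2K_0\beta(s)+1$ rounds of teleportation, over distances at most $2s$, and each site is visited by at most $k\beta(s)$ tours.
Each gate $\gH$ or $\gS$ is a move (b).
For each CNOT, teleport the target to the site of the control, apply (b), and teleport it back.

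The suppositions at the start of this step now hold with one more layer.
The new values of $s$ and $K_0$ are bounded in terms of the old ones and $\beta,k,\rho$.
The new ancillas are owned within distance $\max(s,\rho)$ of a gate.

\smallskip
\emph{Step 3: removing the frame.}
After $m$ layers we have $\Lambda_o\xi=U\xi\otimes|0\cdots0\rangle$ for all $o$, and the radius $s$ of the frame is bounded in terms of $\beta,k,m,\rho$.
If a data qubit has become a record, swap it with the current carrier of the corresponding logical qubit.
The two have the same owner and the same hub.
Next, for each record $j$ and each site $u$ within distance $s$ of its owner, take a fresh ancilla $c_{j,u}$ with hub $u$ and the same owner as $j$.
Apply a CNOT from $j$ to $c_{j,u}$.

Let $W_1$ prepare all the pairs $\Phi$.
Let $W_2$ be the product of all the other operations so far.
Operations with different owners commute, so $W_2$ is a tensor product over owners.
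Let $W_3$ apply $P_u(o)^*$ to the carriers at $u$, for every $u$, reading the relevant bits of $o$ from the copies $c_{j,u}$.
All the qubits involved for a given $u$ have hub $u$.
After $W_3$, the carriers are in the state $U\xi\otimes|0\cdots0\rangle$, unentangled with the records and their copies.
Finally, let $W_4$ undo the copying CNOTs and apply $\gH$ to each record.
This returns the copies to $|0\rangle$, and it takes $2^{-|\mathcal R|/2}\sum_o|o\rangle$ to $|0\cdots0\rangle$.
Hence (2) and (3) hold, and (1) follows from the bounds in Step 2.
\end{proof}

The only choices in this proof are the orders in which records are listed.
On $\mathbb T_n$ we can make them using the lexicographic order of displacement vectors.
The construction then follows local rules that commute with translations.
So for a periodic circuit on $\Z^d$, the ancillas and the tensor factors of $W_1,\dots,W_4$ have the same period as the circuit, and they do not depend on $n$ once $n$ is large.

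\bigskip
\section{An automaton with no short representation}\label{sec:Lower}

Let $\Sigma=\F_2^2$, and view configurations as column vectors with two entries.
Let $t_i$ be translation by the $i$th basis vector $\mathbf e_i$.
Put $t=t_3$ if $d\geq3$ and $t=1$ if $d=2$, and define
\begin{equation}
\Delta_i=\begin{pmatrix}t_i&0\\0&t_i^{-1}\end{pmatrix},\qquad
N=\begin{pmatrix}t&1\\1+t&1\end{pmatrix},\qquad
N^{-1}=\begin{pmatrix}1&1\\1+t&t\end{pmatrix}.
\end{equation}
Our automaton is
\begin{equation}\label{eq:example}
G=\Delta_2^{-1}N\Delta_1\quad\text{if }d\geq2,\qquad G=\Delta_1\quad\text{if }d=1.
\end{equation}
We have the factorizations
\begin{equation}
\Delta_i=\begin{pmatrix}0&t_i\\t_i^{-1}&0\end{pmatrix}\begin{pmatrix}0&1\\1&0\end{pmatrix},\qquad
N=\begin{pmatrix}1&0\\1&1\end{pmatrix}\begin{pmatrix}1&t\\0&1\end{pmatrix}\begin{pmatrix}0&1\\1&0\end{pmatrix}.
\end{equation}
Each factor is a layer of swaps or of CNOTs, and a swap is three CNOTs.
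So $U|v\rangle=|Gv\rangle$ defines a CNOT circuit with cell space $\Hil=\C^\Sigma$.
For a configuration $v$ on $\mathbb T_n$, put $\gX_v|w\rangle=|w+v\rangle$.
This is a tensor product over the sites, and $U\gX_vU^*=\gX_{Gv}$.

Suppose that block unitaries $W_1,W_2,W_3$ over $\Kil$, on grids $\mathcal Q_1,\mathcal Q_2,\mathcal Q_3$, represent $U$.
Let $\iota:\Hil^{\otimes\mathbb T_n}\to\Kil^{\otimes\mathbb T_n}$ be the inclusion, and put $E=W_1\iota$ and $E'=W_3^*\iota$.
For a union $\Omega$ of blocks of $\mathcal Q_2$, let $\mathfrak A_\Omega$ be the algebra of operators on $\Kil^{\otimes\mathbb T_n}$ supported in $\Omega$.
We have $W_2E=E'U$, and $W_2$ normalizes $\mathfrak A_\Omega$.
Therefore
\begin{equation}\label{eq:twoways}
\mathcal S_\Omega:=E^*\mathfrak A_\Omega E=U^*(E'^*\mathfrak A_\Omega E')U .
\end{equation}
Put $M_\Omega=\{v:\gX_v\in\mathcal S_\Omega\}$, and write $1_A$ for multiplication by the indicator function of a set $A$.

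\begin{lemma}\label{lem:split}
If $A$ is a union of blocks of $\mathcal Q_1$ and $C$ is a union of blocks of $\mathcal Q_3$, then $M_\Omega$ is invariant under $1_A$ and under $G^{-1}1_CG$.
\end{lemma}

\begin{proof}
The isometry $E$ is the tensor product of an isometry over $A$ and an isometry over its complement.
Hence $\mathcal S_\Omega=\mathcal S'\otimes\mathcal S''$, where $\mathcal S'$ and $\mathcal S''$ are spaces of operators over $A$ and over its complement, each containing the identity.
If a nonzero elementary tensor $b'\otimes b''$ lies in $\mathcal S'\otimes\mathcal S''$, then $b'\in\mathcal S'$, and so $b'\otimes1\in\mathcal S_\Omega$.
Applied to $\gX_v$, this gives the first assertion.
By \eqref{eq:twoways}, $v\in M_\Omega$ if and only if $\gX_{Gv}\in E'^*\mathfrak A_\Omega E'$.
The same argument with $E'$ and $C$ gives the second assertion.
\end{proof}

\begin{proposition}\label{prop:lower}
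For no $\Kil$ is the circuit $U$ represented by fewer than $\min(d+1,4)$ block unitaries.
\end{proposition}

\begin{proof}
Let $d=1$.
If a single block unitary represented $U$, then $U$ would be a tensor product over blocks.
This is impossible, since $\Delta_1$ moves a bit across every wall.

Let $d\geq2$.
Suppose that $W_1,W_2,W_3$ represent $U$, where for $d=2$ we assume that $W_3=1$ and $\mathcal Q_3=\mathcal Q_2$.
Take $n$ large, with $n/2$ divisible by all the side lengths.
Choose integers $a,c$ such that the slabs
\begin{equation}
A=\{u:a-n/2<u_1\leq a\},\qquad C=\{u:c-n/2<u_2\leq c\}
\end{equation}
are unions of blocks of $\mathcal Q_1$ and $\mathcal Q_3$, respectively.
By Lemma \ref{lem:split}, each set $\Delta_1M_\Omega$ is invariant under
\begin{equation}
\begin{aligned}
p&=\Delta_11_A\Delta_1^{-1}=\diag(1_{A+\mathbf e_1},1_{A-\mathbf e_1}),\\
q&=\Delta_1G^{-1}1_CG\Delta_1^{-1}=N^{-1}\diag(1_{C+\mathbf e_2},1_{C-\mathbf e_2})N .
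\end{aligned}
\end{equation}
Consider configurations supported in $\Pi=\{u:u_1=a,\ u_2=c\}$.
The map $N$ preserves this support condition, and both diagonal matrices above equal $\diag(1,0)$ on $\Pi$.
So on such configurations,
\begin{equation}\label{eq:pq}
p=\begin{pmatrix}1&0\\0&0\end{pmatrix},\qquad
q=\begin{pmatrix}t&1\\t(1+t)&1+t\end{pmatrix}.
\end{equation}
Let $\delta$ be the indicator function of one site of $\Pi$.

If $d=2$, take $\Omega$ to be the complement of $C$.
Since $E'=\iota$, equation \eqref{eq:twoways} shows that $v\in M_\Omega$ exactly when $Gv$ vanishes on $C$.
That is, $\Delta_1M_\Omega=\ker q$.
By \eqref{eq:pq} with $t=1$, the vector $w=\binom\delta\delta$ satisfies $qw=0$ and $qpw=\binom\delta0\neq0$.
This contradicts invariance under $p$.

If $d\geq3$, let $v=\Delta_1^{-1}\binom\delta0$.
It is supported at one site, which lies in a block $B\in\mathcal Q_1$.
Let $\Omega$ be the union of the blocks of $\mathcal Q_2$ that meet $B$.
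Write $E_B$ for the tensor factor of $E$ over $B$.
Then $E_B\gX_vE_B^*\in\mathfrak A_\Omega$, and its compression by $E$ is $\gX_v$.
Hence $v\in M_\Omega$.
By \eqref{eq:pq},
\begin{equation}
(pq)^j\binom\delta0=\binom{t_3^j\delta}0,
\end{equation}
and so $t_3^jv\in M_\Omega$ for all $j\geq0$.
However, every operator in $\mathcal S_\Omega$ is supported in the union of the blocks of $\mathcal Q_1$ that meet $\Omega$.
The diameter of this union is bounded independently of $n$, which is a contradiction for large $n$.
\end{proof}

The proof allows the grids to have different side lengths, and it works equally well if the input and the output are encoded by two different cellwise isometries.

\bigskip
\section{Proof of the theorems}\label{sec:Proof}

It remains to assemble these results and, in the quantum case, to fit the ancillas into the extra state.

\begin{thmA}
Let $d\geq 1$ and let $\Sigma\subsetneq Q$ be finite alphabets.
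Every reversible cellular automaton on $\Sigma^{\Z^d}$ is the restriction of a composition of $\min(d+1,4)$ block permutations of $Q^{\Z^d}$.
There is a reversible cellular automaton with four states for which no smaller number suffices, whatever the alphabet $Q$.
\end{thmA}

\begin{proof}
The first statement is Proposition \ref{prop:classical} with $X=\Sigma^{\Z^d}$.

For the second, suppose that the automaton \eqref{eq:example} is the restriction of a composition of $p$ block permutations of $Q^{\Z^d}$.
These act on the $n$-periodic configurations whenever $n$ is a multiple of all the side lengths.
Their permutation matrices are block unitaries over $\C^Q$ that represent the circuit $U$ of Section \ref{sec:Lower}.
So $p\geq\min(d+1,4)$ by Proposition \ref{prop:lower}.
\end{proof}

\begin{thmB}
Let $d\geq 1$, let $\Hil=(\C^2)^{\otimes k}$, and let $\Kil\supsetneq\Hil$ be a finite dimensional Hilbert space.
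Every Clifford+$\gT$ circuit on $\Z^d$ with cell space $\Hil$ is represented by $\min(d+1,4)$ block unitaries over $\Kil$.
There is a circuit of CNOT gates, with $k=2$, for which no smaller number suffices, whatever the space $\Kil$.
\end{thmB}

\begin{proof}
The second statement is Proposition \ref{prop:lower}.
For the first, let $U$ have depth $m$ and range $\rho$, and let $L\geq2m\rho$ be a multiple of its period.

Apply Lemma \ref{lem:bulk} successively with $\mathcal P_0,\dots,\mathcal P_d$.
By Lemma \ref{lem:grids}(1), no gate remains.
So $U$ is a product of $d+1$ block unitaries over $\Hil$, and these extend to $\Kil$.

To obtain four, apply Lemma \ref{lem:bulk} once, with the grid $\mathcal B$, to write $U=U'V$.
Apply Proposition \ref{prop:quantum} to $U'$, with $\beta(s)=(2s+1)^d$, making the construction $2L$-periodic as explained after its proof.
The constants $K$ and $R$ do not depend on $L$, so we may assume that $L\geq R$.

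Assign an ancilla with owner $w$ and hub $u$ to the tile $B\cap D$, where $w\in B\in\mathcal B$ and $u\in D\in\mathcal D$.
This tile exists by Lemma \ref{lem:grids}(3).
The same rule assigns each data qubit to the tile containing it.
Thus $W_1$ and $W_3$ are tensor products over the blocks of $\mathcal D$, while $W_2V$ and $W_4$ are tensor products over the blocks of $\mathcal B$.
Since $W_1$ acts only on ancillas, it commutes with $V$, and
\begin{equation}\label{eq:final}
W_4\,W_3\,(W_2V)\,W_1(\xi\otimes|0\cdots0\rangle)=U\xi\otimes|0\cdots0\rangle .
\end{equation}

The owner of each ancilla is $(R+m\rho)$-close to $\mathcal B$.
So the number $a_O$ of ancillas assigned to a tile $O$ is at most $2dK(R+m\rho)(2L)^{d-1}$.
Since $\dim\Kil>\dim\Hil$, for large $L$ we have
\begin{equation}
2^{a_O}(\dim\Hil)^{L^d}\leq(\dim\Kil)^{L^d}.
\end{equation}
Hence there are isometries $J_O:\Hil^{\otimes O}\otimes(\C^2)^{\otimes a_O}\to\Kil^{\otimes O}$ with $J_O(\eta\otimes|0\cdots0\rangle)=\eta$, and we choose them $2L$-periodically.
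On each block, use the tensor product of the $J_O$ to transport the relevant factor in \eqref{eq:final}.
Extend it by the identity on the orthogonal complement of the range.
This gives four block unitaries over $\Kil$, on the grids $\mathcal D,\mathcal B,\mathcal D,\mathcal B$, and by \eqref{eq:final} they represent $U$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:C}]
Take the qubits as sites, and join two of them if some CNOT acts on both.
This graph has degree at most $m$, so Proposition \ref{prop:quantum} applies to its path metric with $k=\rho=1$ and $\beta(s)=(m+1)^s$.
With the constants $K,R$ given there, each owner has at most $K+1$ qubits and each hub has at most $K\beta(R)+1$.
The latter number therefore serves as the constant in the corollary.
\end{proof}

Finally, Clifford+$\gT$ circuits on two qubits are dense in the unitary group modulo scalars (\cite{BMPRV}).
By compactness, the depth needed for a given accuracy is bounded.
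So the upper bounds in Theorem \ref{thm:B} and Corollary \ref{cor:C} apply to circuits with arbitrary gates, once each gate has been changed by a phase and by at most $\varepsilon$ in norm.
The sizes of the blocks and gates then depend on $\varepsilon$, but the number of layers does not.

\end{document}
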